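\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite,bm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\half}{\tfrac12}
\newcommand{\ch}[1]{\bm{\theta}_{\mathrm{#1}}}

\begin{document}

\title{Capacities in Fingerprinting and Group Testing:\\ Short Proofs from an Averaging Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laarhoven showed that classical group testing with $c$ defectives has simple capacity $(\ln 2)/c+O(c^{-2})$, attained at bias $(\ln 2)/c+O(c^{-2})$, so that simple decoding loses a factor $\log_2 e$ against joint decoding. We give a short proof of this result. Treating the number of defectives as a real variable, we write the mutual information exactly as a weighted average of $\ln x\ln(1-x)$. Explicit bounds on the capacity and on every optimal bias then follow for all $c\ge2$, without asymptotic expansions.

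With a standard perturbation argument, the identity also gives the simple capacities for the coin-flip attack and for noisy group testing. We further derive the results for majority and minority voting and the corresponding joint capacities.
\end{abstract}

\section{Introduction}

\subsection{Fingerprinting}

\IEEEPARstart{A}{ distributor} who marks each copy of a file with its own binary word can recognize the owner of a leaked copy. When $c$ owners collude, they can splice their copies into one that carries none of their words. Fingerprinting codes~\cite{boneh98} are designed so that the spliced word still identifies them.

\subsection{Group testing}

In group testing~\cite{dorfman43}, $c$ defective items have to be located by testing pools, where a test reports whether its pool contains a defective. If each item is labeled by the word recording the pools it joins, the test results form the bitwise OR of the defectives' words. This is fingerprinting against one particular, known way of splicing.

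\subsection{Model}

The capacities depend only on what happens in a single position.

\subsubsection{Encoder}
The colluders receive independent bits $X_1,\dots,X_c$, each equal to $1$ with probability $p$, the \emph{bias}. We write $q=1-p$ and $Z=X_1+\dots+X_c$, and assume $c\ge2$.

\subsubsection{Collusion channel}
A known vector $\bm\theta\in[0,1]^{c+1}$ determines the output bit $Y$ through $\pr(Y=1\mid Z=z)=\theta_z$. Put $a=\pr(Y=1)$ and $a_i=\pr(Y=1\mid X_1=i)$, so that $a=qa_0+pa_1$.

\subsubsection{Decoder}
A simple decoder judges each user from the output and that user's word, whereas a joint decoder sees all words. Let $H$ and $D$ denote binary entropy and binary relative entropy in nats, and put $L=\ln2$ and $h=H/L$. The two payoffs are
\begin{align}
J(p)&=I(X_1;Y)=H(a)-pH(a_1)-qH(a_0)=pD(a_1\|a)+qD(a_0\|a),\label{eq:J}\\
K(p)&=I(Z;Y)=H(a)-\mathbb{E}H(\theta_Z).\label{eq:K}
\end{align}
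As in~\cite{huang12,laarhoven14}, the simple and joint capacities, in bits, are
\[
C^s(\bm\theta)=\frac1L\max_pJ(p),\qquad C^j(\bm\theta)=\frac1{cL}\max_pK(p).
\]
We write $p^s$ and $p^j$ for arbitrary maximizers. If $\theta_{c-z}=1-\theta_z$ for all $z$, both payoffs are invariant under $p\mapsto1-p$, and we take $p\le\half$.

\subsection{Related work}

For classical group testing, the joint capacity $1/c$ goes back to Malyutov~\cite{malyutov78} and Seb\H{o}~\cite{sebo85}. Simple decoding was analyzed by Malyutov and Mateev~\cite{malyutov80}; see~\cite{scarlett18} and~\cite[Section~3.5]{aldridge19} for later developments. Its efficiency of about $70\%$ is also familiar from the OR multiple-access channel~\cite{griot06}. Starting from the capacity formulas of Huang and Moulin~\cite{huang12}, Laarhoven~\cite{laarhoven14} computed capacities and optimal biases for many channels. The central result, for the OR channel $\ch{all1}$, is
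\begin{equation}\label{eq:main}
C^s(\ch{all1})=\frac{\ln2}{c}+O(c^{-2}),\qquad p^s=\frac{\ln2}{c}+O(c^{-2}),\qquad
\frac{C^j(\ch{all1})}{C^s(\ch{all1})}\to\log_2e.
\end{equation}

Evaluating $J$ near $p=L/c$ is easy. The work lies in controlling all other biases and locating the maximum. The proof in~\cite[Proposition~2]{laarhoven14} uses a chain of uniform estimates to discard one divergence in~\eqref{eq:J}. It then differentiates the other, excludes two limiting regimes, and solves a limiting transcendental equation. D'yachkov, Vorobyev, Polyanskii and Shchukin~\cite[Theorem~2, Claim~2]{dyachkov14} maximize the same function in their study of almost disjunctive codes. They exclude three regimes by contradiction, and obtain the maximum and its location up to factors $1+o(1)$.

Both arguments arrive in the limit at $\ln x\ln(1-x)$, up to a change of variable. The maximization of this function is also the standard way of tuning a Bloom filter~\cite{broder04}.

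\subsection{Contributions and outline}

Our observation is that no limit is needed: for each $c$, the payoff is exactly a weighted average of $\ln x\ln(1-x)$ over $q^c\le x\le q^{c-1}$. We have not seen this identity elsewhere. The whole proof of~\eqref{eq:main} consists of the identity (Lemma~\ref{lem:avg}), Proposition~\ref{prop:all}, and the well-known computation of the joint capacity (Lemma~\ref{lem:det}).

The rest of Sections~\ref{sec:simple} and~\ref{sec:joint} derives the other capacities established in~\cite{laarhoven14}, together with their optimal biases; see Table~\ref{tab}. Three of the noisy expansions in~\cite{laarhoven14} need a slightly larger remainder in the noise level, as we explain in Section~\ref{sec:disc}. We do not treat the interleaving and unknown attacks, which~\cite{laarhoven14} quotes from~\cite{huang12}, or its numerical estimates for threshold models (Section~\ref{sec:open}).

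\begin{table}[!t]
\renewcommand{\arraystretch}{1.25}
\caption{Leading terms of the capacities, with $L=\ln 2$ and noise level $r$.\label{tab}}
\centering
\begin{tabular}{lllll}\toprule
Attack / model & $c\,C^s$ & & $c\,C^j$ & \\ \midrule
All-$1$ attack, classical model & $L$ & Proposition~\ref{prop:all} & $1$ & Lemma~\ref{lem:det}\\
Majority voting & $1/(\pi L)$ & Proposition~\ref{prop:maj} & $1$ & Lemma~\ref{lem:det}\\
Minority voting & $L$ & Proposition~\ref{prop:min} & $1$ & Lemma~\ref{lem:det}\\
Coin-flip attack & $L/4$ & Proposition~\ref{prop:coin} & $\log_2(5/4)$ & Proposition~\ref{prop:jcoin}\\
Additive noise & $L-r$ & Proposition~\ref{prop:add} & $1-h(r)/2$ & Proposition~\ref{prop:jadd}\\
Dilution noise & $L+r(\ln r-1+L)/2$ & Proposition~\ref{prop:dil} & $1-Lh(r)/2$ & Proposition~\ref{prop:jdil}\\
Threshold without gap & -- & & $1$ & Lemma~\ref{lem:det}\\ \bottomrule
\end{tabular}
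\end{table}

\section{Simple capacities}\label{sec:simple}

Suppose the channel only distinguishes $Z=0$ from $Z>0$. Conditioning on $X_1=0$ then amounts to removing one colluder. We remove that colluder continuously.

\begin{lemma}\label{lem:avg}
Let $\bm\theta=(\alpha,\beta,\dots,\beta)$ with $\alpha\ne\beta$. Put $b(x)=\beta+(\alpha-\beta)x$ and $\Phi(x)=-\ln x\cdot D(\beta\|b(x))$. Then for $0<p<1$,
\begin{equation}\label{eq:avg}
J(p)=\int_{c-1}^{c}q^{c-k}\,\Phi(q^k)\,\frac{dk}{k}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $E(k)=q^{c-k}[H(b(q^k))-H(\beta)]$. Since $a=b(q^c)$, $a_0=b(q^{c-1})$ and $a_1=\beta$, equation~\eqref{eq:J} reads $J=E(c)-E(c-1)$. Writing $b=b(q^k)$, we have $db/dk=(b-\beta)\ln q$, so
\[
E'(k)=-\ln q\cdot q^{c-k}\,\bigl[H(b)+(\beta-b)H'(b)-H(\beta)\bigr].
\]
The bracket equals $D(\beta\|b)$, and $\ln q=\ln(q^k)/k$.
\end{IEEEproof}

\subsection{Fingerprinting}

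\subsubsection{All-$1$ attack}
This is the OR channel $\ch{all1}=(0,1,\dots,1)$.

\begin{proposition}\label{prop:all}
For every $c\ge2$,
\begin{equation}\label{eq:value}
1-2^{-1/c}\le C^s(\ch{all1})\le\frac{\ln2}{c-1},
\end{equation}
and at every optimal bias
\begin{equation}\label{eq:place}
q^{c-1}>\frac12,\qquad q^c<\frac12+\frac1{c-1}.
\end{equation}
In particular, $C^s(\ch{all1})$ and $p^s$ are both $(\ln2)/c+O(c^{-2})$.
\end{proposition}

\begin{IEEEproof}
Here $\Phi$ is the function $F(x)=\ln x\ln(1-x)$, and
\[
F'(x)=\frac{\ln(1-x)}{x}-\frac{\ln x}{1-x}=\sum_{n\ge1}\frac{(1-x)^n-x^n}{n+1}.
\]
The first term of the series is $\half-x$, and all the others have the same sign as the first. Hence $0<F\le F(\half)=L^2<\half$ on $(0,1)$.

By~\eqref{eq:avg} we have $J\le L^2/(c-1)$. When $q^c=\half$, equation~\eqref{eq:J} gives $J\ge pD(1\|\half)=pL$. This proves~\eqref{eq:value}.

Since $J(0)=J(1)=0$, an optimal bias is a critical point. Differentiating~\eqref{eq:avg}, and writing $y=q^k\in[q^c,q^{c-1}]$, we get
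\[
q\,\frac{dJ}{dq}=\int_{c-1}^{c}q^{c-k}\,\bigl[(c-k)F(y)+ky\,F'(y)\bigr]\,\frac{dk}{k}.
\]
If $q^{c-1}\le\half$, then $F'(y)\ge0$ and the bracket is positive for $k<c$. If $q^c\ge\half+\frac1{c-1}$, then $F'(y)\le\half-y\le-1/k$ and the bracket is at most $L^2-y<0$. This proves~\eqref{eq:place}.

Finally, \eqref{eq:place} places $q^c$ between $2^{-c/(c-1)}$ and $\half+\frac1{c-1}$. So $q^c=\half+O(1/c)$, which gives $p^s=L/c+O(c^{-2})$.
\end{IEEEproof}

\subsubsection{Majority voting}
Let $c=2m+1$, and let $\ch{maj}$ be the indicator of $z>m$. In~\cite{laarhoven14}, a quadratic approximation of $J$ is maximized by means of the identity~\eqref{eq:cosh} below. We show that this identity controls the derivative of $J$ itself.

\begin{proposition}\label{prop:maj}
For every odd $c\ge3$ the only optimal bias is $p^s=\half$. Moreover, $C^s(\ch{maj})=1/(\pi cL)+O(c^{-2})$.
\end{proposition}

\begin{IEEEproof}
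Let $0<p<\half$. With $B\sim\mathrm{Bin}(2m,p)$ we have $a_0=\pr(B>m)$ and $a_1=\pr(B\ge m)$. Put $\delta=a_1-a_0=\binom{2m}{m}(pq)^m$. Differentiating the binomial tails gives $qa_0'=pa_1'=m\delta$. Hence $a'=c\delta$ and
\[
J'=c\delta H'(a)-[H(a_1)-H(a_0)]-m\delta\,[H'(a_0)+H'(a_1)].
\]
The midpoint $v=(a_0+a_1)/2$ is below $\half$, because $\pr(B>m)<\pr(B<m)$. So
$H'(v-t)+H'(v+t)=\ln\frac{(1-v)^2-t^2}{v^2-t^2}$ increases on $0\le t\le\delta/2$. Integrating over this range gives $H(a_1)-H(a_0)\le\frac\delta2[H'(a_0)+H'(a_1)]$, and therefore
\[
J'\ge\frac{c\delta}{2}\ln\frac{a_0a_1(1-a)^2}{(1-a_0)(1-a_1)a^2}.
\]
Substituting $a_0=a-p\delta$ and $a_1=a+q\delta$, the numerator minus the denominator is
\[
\delta\,\bigl[(q-p)a(1-a)-pq\delta(1-2a)\bigr]
=-\frac{\delta\,pq\,a(1-a)}{c}\cdot\frac{d}{dp}\ln\frac{a(1-a)}{(pq)^c}.
\]
This is positive, since multiplying the two tails of $Z$ and symmetrizing gives
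\begin{equation}\label{eq:cosh}
\frac{a(1-a)}{(pq)^c}=\sum_{i,j=0}^{m}\binom ci\binom cj\cosh\Bigl((i-j)\ln\frac qp\Bigr),
\end{equation}
whose derivative is negative. Thus $J$ is strictly increasing on $(0,\half)$. At $p=\half$ we have $J=L-H(\frac{1+\delta}2)=\delta^2/2+O(\delta^4)$, and $\delta^2=2/(\pi c)+O(c^{-2})$ by Stirling's formula.
\end{IEEEproof}

\subsubsection{Minority voting}
The remaining channels are small perturbations of those above. We prepare for them with a standard fact about nondegenerate maxima.

\begin{lemma}\label{lem:stab}
Let $f$ be continuous on $[0,1]$ and smooth on $(0,1)$, with a unique maximizer $x_0\in(0,1)$ and $\kappa=-f''(x_0)>0$. Let $G$ run through continuous functions on closed subintervals of $[0,1]$ containing a fixed neighborhood $U$ of $x_0$, with $\sup|G-f|\to0$. Suppose that on $U$
\[
G=f+g+R,\qquad g,g',g''=O(\eps),\qquad R,R'=O(\eta),
\]
where $\eps,\eta\to0$. Then
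\[
\max G=f(x_0)+g(x_0)+\frac{g'(x_0)^2}{2\kappa}+O(\eps^3+\eta),
\]
and every $x$ with $G(x)\ge\max G-\eta^2$ satisfies $x=x_0+g'(x_0)/\kappa+O(\eps^2+\eta)$.
\end{lemma}

\begin{IEEEproof}
Shrink $U$ so that eventually $(f+g)''\le-\kappa/2$ on $U$. Since $(f+g)'(x_0)=O(\eps)$, the function $f+g$ has a critical point $x_1=x_0+O(\eps)$. Taylor's formula at $x_0$ gives $x_1=x_0+g'(x_0)/\kappa+O(\eps^2)$ and $(f+g)(x_1)=f(x_0)+g(x_0)+g'(x_0)^2/(2\kappa)+O(\eps^3)$. By uniform convergence, every $x$ as in the statement eventually lies in $U$. Hence $\max G=(f+g)(x_1)+O(\eta)$, and
\[
\eta^2\ge G(x_1)-G(x)\ge\tfrac\kappa4(x-x_1)^2-O(\eta|x-x_1|)
\]
forces $x=x_1+O(\eta)$.
\end{IEEEproof}

For $f=F$ we have $x_0=\half$ and $\kappa=8(1-L)$. Two observations let us apply the lemma.

(A) In the variable $x=q^c$, identity~\eqref{eq:avg} reads
\[
cJ=\int_0^1x^{t/c}\,\Phi(x^{1-t/c})\,\frac{dt}{1-t/c}.
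\]
Every $\Phi$ used below is continuous on $[0,1]$ with $\Phi(0)=0$, so $cJ\to\Phi$ uniformly. On compact subsets of $(0,1)$ the integrand is smooth in $(x,t/c)$. There $cJ-\Phi$ and its derivative are $O(1/c)$, and $cp=-\ln x+O(1/c)$.

(B) If two channels agree except on a set of values of $Z$ of probability $\tau\le\half$, then their payoffs $J$ differ by at most $H(\tau)$, and so do their payoffs $K$. Indeed, couple the outputs so that $\pr(Y\ne Y')\le\tau$. Each output is determined by the other together with $Y\oplus Y'$, which has entropy at most $H(\tau)$.

For odd $c$, minority voting $\ch{min}$ equals $1-\ch{maj}$, except that $\theta_0=0$ and $\theta_c=1$. We use the comparison with the two previous attacks outlined in~\cite{laarhoven14}.

\begin{proposition}\label{prop:min}
For minority voting, $C^s$ and $p^s$ are both $L/c+O(c^{-2})$.
\end{proposition}

\begin{IEEEproof}
For $p\le\frac14$, the channel agrees with $\ch{all1}$ unless $Z>c/2$, which has probability at most $(4pq)^{c/2}\le(3/4)^{c/2}$. For $\frac14\le p\le\half$, it agrees with $1-\ch{maj}$ except with probability at most $2(3/4)^c$. By (B), up to $e^{-\Omega(c)}$ the payoff is that of $\ch{all1}$ on the first range and that of $\ch{maj}$ on the second. Since $L>1/(\pi L)$, Propositions~\ref{prop:all} and~\ref{prop:maj} give the capacity, and show that $p^s$ is optimal for $\ch{all1}$ up to a loss of $e^{-\Omega(c)}$. Now apply (A) and Lemma~\ref{lem:stab} to $\ch{all1}$, with $f=F$, $g=0$ and $\eta=1/c$.
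\end{IEEEproof}

\subsubsection{Coin-flip attack}
Here $\ch{coin}=(0,\half,\dots,\half,1)$. Its relation to the all-$1$ attack with $2c$ colluders, noted in~\cite{laarhoven14}, appears as the substitution $x\mapsto x^2$.

\begin{proposition}\label{prop:coin}
For the coin-flip attack, $C^s=L/(4c)+O(c^{-2})$ and $p^s=L/(2c)+O(c^{-2})$.
\end{proposition}

\begin{IEEEproof}
As $p\le\half$, replacing $\theta_c$ by $\half$ changes $J$ by at most $H(2^{-c})$, by (B). For the new channel,
$\Phi(x)=-\ln x\cdot D(\half\|\frac{1-x}2)=\frac14F(x^2)$, which has its maximum $L^2/4$ at $x=2^{-1/2}$. Apply (A) and Lemma~\ref{lem:stab} with $f=\Phi$, $g=0$ and $\eta=1/c$.
\end{IEEEproof}

\subsection{Group testing}

In the noisy models, $c\to\infty$ and $r\to0$ independently, and the implied constants are absolute.

\subsubsection{Classical model}
The channel is $\ch{all1}$, so Proposition~\ref{prop:all} applies as it stands.

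\subsubsection{Additive noise}
False positives occur with probability $r$, so $\ch{add}=(r,1,\dots,1)$.

\begin{proposition}\label{prop:add}
For additive noise, up to errors $O(r^2+1/c)$,
\[
c\,C^s=L-r,\qquad c\,p^s=L+\frac{2L-1}{2(1-L)}\,r.
\]
\end{proposition}

\begin{IEEEproof}
Now $\Phi(x)=\ln x\ln(1-x+rx)$. Since $0\le\Phi\le F$, it is jointly continuous in $(x,r)\in[0,1]\times[0,\half]$, and (A) holds uniformly in $r$. Lemma~\ref{lem:stab} applies to $G=cJ$ with $f=F$, $g(x)=rx\ln x/(1-x)$, $\eps=r$ and $\eta=r^2+1/c$. We have $g(\half)=-Lr$ and $g'(\half)=(2-4L)r$. Inserting the resulting $x$ into $cp=-\ln x+O(1/c)$ gives the bias.
\end{IEEEproof}

\subsubsection{Dilution noise}
Each defective in a pool is missed independently with probability $r$, so $(\ch{dil})_z=1-r^z$.

\begin{proposition}\label{prop:dil}
For dilution noise, up to errors $O(r^2\ln^2r+1/c)$,
\[
c\,C^s=L+\frac{r\ln r}{2}-\frac{1-L}{2}\,r,\qquad
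c\,p^s=L+\frac{r\ln r}{4}+\frac{-3L^2+5L-1}{4(1-L)}\,r.
\]
\end{proposition}

\begin{IEEEproof}
Put $w=q+pr$, $x=w^c$ and $y=w^{c-1}$. Then $1-a=x$, $1-a_0=y$ and $1-a_1=ry$, so
\[
cJ=c\,[H(w^c)-wH(w^{c-1})]-cp\,[H(ry)-rH(y)].
\]
The first bracket is the all-$1$ payoff at bias $1-w$, to which (A) applies. The second lies between $0$ and $H(ry)=O(\sqrt r\,x^{1/4})$, while $cp\le-\ln x/(1-r)$. Hence $cJ\to F(x)$ uniformly. Near $x=\half$ we have $y=x+O(1/c)$, $cp=-\ln x/(1-r)+O(1/c)$ and
\[
H(ry)-rH(y)=r\,[\,y-y\ln r+(1-y)\ln(1-y)\,]+O(r^2),
\]
with the same error bounds after one differentiation. So Lemma~\ref{lem:stab} applies with $f=F$, $\eps=r|\ln r|$, $\eta=r^2|\ln r|+1/c$ and
\[
g(x)=r\ln x\cdot[\,x-x\ln r+(1-x)\ln(1-x)\,].
\]
It remains to substitute $g(\half)=\frac{Lr}2(\ln r-1+L)$ and $g'(\half)=-(1-L)r\ln r+(1-L-L^2)r$.
\end{IEEEproof}

\section{Joint capacities}\label{sec:joint}

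The joint payoff is easier, and here we stay close to~\cite{laarhoven14}. The next statement and its proof are those of~\cite[Lemma~1]{laarhoven14}.

\begin{lemma}\label{lem:det}
If $\bm\theta\in\{0,1\}^{c+1}$ with $\theta_0=0$ and $\theta_c=1$, then $C^j=1/c$, and the optimal biases are the solutions of $a=\half$.
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq:K}, $K=H(a)\le L$, with equality exactly when $a=\half$. This value occurs, as $a$ passes continuously from $0$ to $1$.
\end{IEEEproof}

We also need the calculation behind the classical formula for the capacity of the Z-channel. Solving $H'(s)=\mu$ gives
\begin{equation}\label{eq:leg}
\max_s\,[H(s)-\mu s]=\ln(1+e^{-\mu}),\quad\text{attained only at } s=\frac1{1+e^\mu}.
\end{equation}

\subsection{Fingerprinting}

\subsubsection{All-$1$ attack, majority voting and minority voting}
By Lemma~\ref{lem:det}, all three have joint capacity $1/c$. For the first, $p^j=1-2^{-1/c}$. For the other two, $p=\half$ is optimal by symmetry.

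\subsubsection{Coin-flip attack}
This case reduces to~\eqref{eq:leg}.

\begin{proposition}\label{prop:jcoin}
For the coin-flip attack, $C^j=\log_2(5/4)/c+e^{-\Omega(c)}$ and $p^j=\ln(5/3)/c+O(c^{-2})$.
\end{proposition}

\begin{IEEEproof}
Replace $\theta_c$ by $\half$ and put $s=(1-q^c)/2$. By (B), $K=H(s)-s\ln4$ up to $e^{-\Omega(c)}$. The main term has its maximum $\ln(5/4)$ at $s=\frac15$, that is, at $q^c=\frac35$. Since $H''\le-4$, the error moves the maximizing $s$ by at most $e^{-\Omega(c)}$.
\end{IEEEproof}

\subsection{Group testing}

\subsubsection{Classical model}
Lemma~\ref{lem:det} and~\eqref{eq:value} give the last assertion of~\eqref{eq:main} in explicit form.

\begin{corollary}
For classical group testing with any $c\ge2$,
\[
\Bigl(1-\frac1c\Bigr)\log_2e\le\frac{C^j}{C^s}\le\frac1{c\,(1-2^{-1/c})}=\log_2e+O(1/c).
\]
\end{corollary}

\subsubsection{Additive noise}
Here the optimization can be done exactly.

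\begin{proposition}\label{prop:jadd}
For additive noise with $r\le\half$, put $\mu=H(r)/(1-r)$. Then $c\,C^j=\log_2(1+e^{-\mu})$ and $(1-p^j)^{-c}=(1-r)(1+e^\mu)$. Hence, up to errors $O(r^2\ln^2r+1/c)$,
\[
c\,C^j=1-\half h(r),\qquad c\,p^j=L-\half r(1+\ln r).
\]
\end{proposition}

\begin{IEEEproof}
With $s=(1-r)q^c$ we have $K=H(s)-\mu s$, and the maximizer in~\eqref{eq:leg} lies in the admissible range $[0,1-r]$. For the expansions, use $\ln(1+e^{\pm\mu})=L\pm\mu/2+\mu^2/8+O(\mu^4)$, and note that $\mu$ and $H(r)$ are both $r-r\ln r+O(r^2|\ln r|)$.
\end{IEEEproof}

\subsubsection{Dilution noise}
To first order, only pools with a single defective contribute to $\mathbb{E}H(\theta_Z)$.

\begin{proposition}\label{prop:jdil}
For dilution noise, up to errors $O(r^2\ln^2r+1/c)$,
\[
c\,C^j=1-\frac L2h(r),\qquad c\,p^j=L\Bigl(1+r-\frac{1-L}{2}h(r)\Bigr).
\]
\end{proposition}

\begin{IEEEproof}
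With $x=(q+pr)^c$,
\[
K=H(x)-cpq^{c-1}H(r)-S(p),\qquad S(p)=\sum_{z\ge2}\binom cz p^zq^{c-z}H(r^z).
\]
For $r\le\half$ we have $|K-H(x)|\le H(r)$ everywhere. The Bernstein polynomial $S$ has coefficients in $[0,H(r^2)]$, so $|S|\le H(r^2)$ and $|dS/dp|\le cH(r^2)$. Near $x=\half$ we have $cp=-\ln x/(1-r)+O(1/c)$ and $cpq^{c-1}=-x\ln x+O(r+1/c)$, again also after differentiation; in particular $dp/dx=O(1/c)$. So Lemma~\ref{lem:stab} applies to $G=K$ with $f=H$, $x_0=\half$, $\kappa=4$, $g(x)=H(r)\,x\ln x$, $\eps=H(r)$ and $\eta=r^2|\ln r|+1/c$. Substitute $g(\half)=-LH(r)/2$ and $g'(\half)=(1-L)H(r)$.
\end{IEEEproof}

\subsubsection{Threshold without gaps}
If $\theta_z$ is the indicator of $z\ge u$, where $1\le u\le c$, then Lemma~\ref{lem:det} gives $C^j=1/c$, attained when $\pr(Z\ge u)=\half$. As in~\cite{laarhoven14}, known results on medians locate this bias. Every median of $\mathrm{Bin}(c,p)$ lies between $\lfloor cp\rfloor$ and $\lceil cp\rceil$~\cite{kaas80}. Both $u-1$ and $u$ are medians here, so $u-1<cp^j<u$. For fixed $u$, the Poisson limit shows that $cp^j$ tends to the median of the $\mathrm{Gamma}(u,1)$ distribution, which is $u-\frac13+O(1/u)$~\cite{choi94}. In~\cite{laarhoven14} this last estimate is stated for $u=o(c)$ but argued for bounded $u$, and we claim it only in that case.

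\section{Discussion}\label{sec:disc}

Because~\eqref{eq:avg} is exact, it can be bounded and differentiated on the whole range of $p$ at once. This removes the uniform error estimates and the limiting regimes from the proof of~\eqref{eq:main}. It also justifies the stated precision of $p^s$. An approximation of $J$ to within $O(c^{-2})$, without control of its derivative, would locate $p^s$ only to within $O(c^{-3/2})$.

All coefficients above agree with those of~\cite{laarhoven14}. However, where we have the remainder $O(r^2\ln^2r)$, Propositions~8, 15 and~16 of that paper print $O(r^2\ln r)$ or $O(r^2)$. The larger remainder is necessary. For additive noise it is the term $\mu^2/8$ in the exact formulas. For the two dilution capacities it is the term $g'(x_0)^2/(2\kappa)$ of Lemma~\ref{lem:stab}, all other errors being $O(r^2|\ln r|+1/c)$. For the two dilution biases, put $\rho=-r\ln r$ and $\xi=x_1-\half$. Apart from the part of $g$ that is linear in $r$, the equation $(f+g)'(x_1)=0$ reads $\kappa\xi=\rho(1-L+2\xi)+O(\rho^3)$. So $-\ln x_1$ contains the nonzero term $-2(1-L^2)\rho^2/\kappa^2$.

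\section{Open problems}\label{sec:open}

For simple decoding of threshold tests, and for threshold tests with gaps, \cite{laarhoven14} gives ranges for the capacities based on interpolation and numerical evidence. For example, the simple capacity without a gap appears to decrease as the threshold runs from $1$ to $(c+1)/2$. Propositions~\ref{prop:all} and~\ref{prop:maj} treat the two ends by different exact arguments. Is there one argument that covers all thresholds and proves this monotonicity?

\end{document}
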